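\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\def\FF{\mathbb{F}}
\def\cP{\mathcal{P}}
\def\Sq{\mathrm{Sq}}

\begin{document}

\title[The anti-automorphism of the Steenrod algebra]
{On the anti-automorphism \\ of the Steenrod algebra: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The theorem of Giambalvo and Miller on the linear relations among the
operations $P^i\chi P^{n-i}$ is proved by expanding one polynomial in
powers of $t-1$. The Barratt--Miller relations are obtained along the way.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$, and let $\cP$ be the algebra over $\FF_p$ generated by the
Steenrod reduced powers $P^i$, where $P^i$ means $\Sq^i$ if $p=2$. We grade it
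so that $P^n\in\cP^n$. By the work of Milnor \cite{milnor}, $\cP$ is a Hopf
algebra, and its anti-automorphism $\chi$ satisfies
\begin{equation}
\Bigl(\sum_{i\geq0}P^i\Bigr)\Bigl(\sum_{i\geq0}\chi P^i\Bigr)=1\,.
\label{chi}
\end{equation}
In each degree $n>0$ this is a linear relation among the operations
$P^i\chi P^{n-i}$, $0\leq i\leq n$. Others were discovered by Davis
\cite{davis} and Straffin \cite{straffin}, and then Barratt and Miller found
the following family. Crabb, Crossley and Hubbuck later gave simple proofs
and a connection with $K$-theory. Here $\alpha(j)$ is the base $p$ digit sum
of $j$, and for any integer $a$, $\binom{a}{l}$ is the coefficient of $z^l$
in the power series $(1+z)^a$.

\begin{theorem}[\cite{bm,cch}]
If $l\geq0$ and $pl-\alpha(l)<(p-1)n$, then for every integer $k$
\begin{equation}
\sum_{i=0}^n\binom{k-i}{l}P^i\chi P^{n-i}=0\,.
\label{bm}
\end{equation}
\label{th-bm}
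\end{theorem}

From now on $n\geq1$ is fixed, and $l(n)$ is the largest $l$ allowed in this
theorem. The function $pj-\alpha(j)$ is strictly increasing, because
$\alpha(j+1)\leq\alpha(j)+1$. It vanishes at $j=0$ and is at least $(p-1)n$ at
$j=n$. So $0\leq l(n)<n$, and for $j\geq0$
\begin{equation}
j>l(n)\quad\Longleftrightarrow\quad pj-\alpha(j)\geq(p-1)n\,.
\label{ln}
\end{equation}

Giambalvo and Miller \cite{gm} showed that (\ref{bm}) accounts for every
relation, and found a basis for the span $V_n$ of the operations
$P^i\chi P^{n-i}$. Their result is Theorem \ref{main} below. Its proof in
\cite{gm} starts from Theorem \ref{th-bm} and Milnor's formula for $\chi P^n$.
It evaluates a Toeplitz determinant by induction, and builds a triangular
system of monomials by a lexicographic case analysis followed by an induction
on $n$.

We will deduce both theorems from the next two propositions. The only result
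we quote in proving them is Milnor's description of the dual of $\cP$.

\begin{proposition}
For all integers $l\geq0$ and $m$, the square matrix
\[
\left[\binom{k-i}{l}\right]\,,\qquad m\leq k\leq m+l\,,\quad 0\leq i\leq l\,,
\]
is invertible over $\FF_p$.
\label{prop-matrix}
\end{proposition}

\begin{proposition}
There are linearly independent elements $B_j\in\cP^n$, $l(n)<j\leq n$, such
that
\begin{equation}
\sum_{i=0}^n t^i\,P^i\chi P^{n-i}=\sum_{j=l(n)+1}^n(t-1)^jB_j
\quad\hbox{in}\quad\cP^n[t]\,.
\label{expansion}
\end{equation}
\label{prop-expansion}
\end{proposition}

Put $t=(1+z)^{-1}$ in (\ref{expansion}) and multiply by $(1+z)^k$. The right
side becomes divisible by $z^{l(n)+1}$, while the coefficient of $z^l$ on the
left is the sum in (\ref{bm}). This proves Theorem \ref{th-bm}.

Now take $l=l(n)$. The coefficients of a polynomial span the same space
whether it is expanded in powers of $t$ or of $t-1$. So the $B_j$ are a basis
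for $V_n$, which therefore has dimension $n-l$, and the relations among the
$n+1$ operations form a space of dimension $l+1$. By Proposition
\ref{prop-matrix}, the $l+1$ relations (\ref{bm}) with $m\leq k\leq m+l$ are
independent, and they can be solved for the operations with $i\leq l$ in terms
of those with $i>l$. The latter $n-l$ operations then span $V_n$. We conclude:

\begin{theorem}[Giambalvo and Miller \cite{gm}]
Let $l=l(n)$. For every integer $m$, the relations {\rm(\ref{bm})} with
$k=m,\ldots,m+l$ are a basis for the space of linear relations among the
operations $P^i\chi P^{n-i}$, $0\leq i\leq n$. The operations with
$l<i\leq n$ are a basis for $V_n$.
\label{main}
\end{theorem}

\noindent
(In degree $0$, with $l(0)=-1$, this says only that $P^0\neq0$.)

\medskip
\noindent
{\bf Acknowledgement.}
The closing dimension count and the weight $\lVert R\rVert$ used in Section 3
are taken from \cite{gm}. So is Proposition \ref{prop-matrix}, whose proof
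there is due to Stanley. Lemma \ref{lem-phi} is the generating function form
of a formula of Davis \cite{davis}. The use of such generating functions is
familiar from Bullett and Macdonald \cite{bullett}, and no novelty is claimed
for this route to Theorem \ref{th-bm}. The simplification of \cite{gm} has
three sources. The basis $(t-1)^j$ gives the relations and their completeness
at once. The monomials are found by fixing $\lVert R\rVert$ and letting the
degree vary, which takes just one kind of move. And the Toeplitz matrix is
recognized as the matrix of a nondegenerate pairing.

\section{Rank of the relations}

\noindent
{\em Proof of Proposition \ref{prop-matrix}.}
Let $A=\FF_p[z]/(z^{l+1})$, and pair $f,g\in A$ by taking the coefficient of
$z^l$ in $fg$. This pairing is nondegenerate, since the bases $\{z^r\}$ and
$\{z^{l-r}\}$ are dual. With $w=1+z$, the elements $1,w,\ldots,w^l$ are a basis
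for $A$, and since $w$ is a unit, so are any $l+1$ consecutive powers of $w$.
Our matrix is the matrix of the pairing with respect to the two bases
$\{w^k:m\leq k\leq m+l\}$ and $\{w^{-i}:0\leq i\leq l\}$. $\Box$

\section{Span of the operations}

We recall what is needed from \cite{milnor}. The graded dual of $\cP$ is the
polynomial algebra $\cP_*=\FF_p[\xi_1,\xi_2,\ldots]$, with $\xi_k$ in degree
$(p^k-1)/(p-1)$. The product of $\cP$ is dual to the algebra map $\Delta$
given by
\begin{equation}
\Delta\xi_k=\sum_{i=0}^k\xi_{k-i}^{p^i}\otimes\xi_i\,,\qquad\xi_0=1\,.
\label{diagonal}
\end{equation}
The monomials $\xi^R=\xi_1^{r_1}\xi_2^{r_2}\cdots$ are indexed by sequences
$R=(r_1,r_2,\ldots)$ of nonnegative integers, almost all zero. If $\{P^R\}$ is
the dual basis of $\cP$, then $P^{(i,0,0,\ldots)}=P^i$. Put
\[
|R|=\sum_k\frac{p^k-1}{p-1}\,r_k\quad,\quad
\lVert R\rVert=\sum_kp^{k-1}r_k\,,
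\]
so that $P^R$ has degree $|R|$.

\begin{lemma}
With $\epsilon_R=(-1)^{r_2+r_4+\cdots}$,
\[
\sum_{i=0}^nt^i\,P^i\chi P^{n-i}
=\sum_{|R|=n}\epsilon_R\,(t-1)^{\lVert R\rVert}P^R\,.
\]
\label{lem-phi}
\end{lemma}

\noindent
{\em Proof.} Identify each linear map $f:\cP_*\to\FF_p[t]$ with the formal sum
$\sum_Rf(\xi^R)P^R\in\prod_d\cP^d[t]$. The product of two such sums $f$ and
$g$ is $f\otimes g$ composed with $\Delta$ and with the multiplication of
$\FF_p[t]$. In particular, a product of algebra maps is an algebra map.

The sum $P(t)=\sum_it^iP^i$ is the algebra map sending $\xi_1$ to $t$ and
$\xi_k$ to $0$ for $k>1$. Define another algebra map $\phi$ by
\[
\phi(\xi_k)=(-1)^{k-1}(t-1)^{p^{k-1}}\,,\qquad k\geq1\,,
\]
so that $\phi(\xi^R)=\epsilon_R(t-1)^{\lVert R\rVert}$. By (\ref{diagonal}),
the product $\phi\cdot P(1)$ sends $\xi_k$ to
$\phi(\xi_k)+\phi(\xi_{k-1})^p$, which is $t$ for $k=1$ and $0$ for $k>1$.
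Hence $\phi\cdot P(1)=P(t)$, and (\ref{chi}) gives
$\phi=P(t)\sum_i\chi P^i$. Now compare components of degree $n$. $\Box$

\begin{lemma}
There is a sequence $R$ with $|R|=n$ and $\lVert R\rVert=j$ if and only if
$l(n)<j\leq n$.
\label{lem-carry}
\end{lemma}

\noindent
{\em Proof.} Fix $j\geq0$. A sequence with $\lVert R\rVert=j$ is a way of
writing $j$ as a sum of powers of $p$, using $r_k$ copies of $p^{k-1}$. It
satisfies $|R|\geq j$ and
\[
(p-1)|R|=pj-\sum_kr_k\,.
\]
A {\em carry} replaces $p$ equal summands by their sum. It lowers the number
of summands by $p-1$, and so raises $|R|$ by exactly $1$. From any $R$,
repeated carrying ends at the base $p$ expansion of $j$, whose degree is
$N=(pj-\alpha(j))/(p-1)$. Thus $j\leq|R|\leq N$, and if we begin with
$R=(j,0,0,\ldots)$ we pass through every degree from $j$ to $N$. So the degree
$n$ occurs precisely when $j\leq n\leq N$. By (\ref{ln}), this is the stated
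condition. $\Box$

\medskip
\noindent
{\em Proof of Proposition \ref{prop-expansion}.} Let $B_j$ be the sum of the
terms $\epsilon_RP^R$ with $|R|=n$ and $\lVert R\rVert=j$. By Lemma
\ref{lem-carry}, this sum is nonempty exactly when $l(n)<j\leq n$, so Lemma
\ref{lem-phi} becomes (\ref{expansion}). These $B_j$ are linearly independent
because they are signed sums over disjoint nonempty subsets of the basis
$\{P^R\}$. $\Box$

\end{document}
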